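# On the model-independent comparison of dark matter searches with mixed spin-scalar couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when null results on some nuclei limit the dark matter signal on another, if the particle mass, the halo, the couplings, their momentum dependence, the mass splitting and the number of species are all unknown. For spin-scalar couplings with elastic or endothermic scattering the criterion is finite. At each momentum transfer, the weighted sum of the response matrices of all nuclei above any given mass must be positive semidefinite. We also give exact criteria for velocity-dependent operators and for exothermic scattering, and prove that the resulting limits are the best possible.

The method is applied to $^{73}$Ge. Under stated assumptions on nuclear structure and acceptance, xenon and fluorine data put its elastic rate at 15–50 keV below $10^{-2}$ events/kg/day. This holds for every particle mass, halo, mediator mass and ratio of couplings.

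## 1 Introduction

Direct searches count nuclear recoils of energy $E_R=q^2/2M$. Consider nuclides $T=1,\dots,K$ with masses $M_1<\dots<M_K$, and a particle of mass $m$ that scatters into a state of mass $m+\delta$. It can transfer the momentum $q$ only if its speed $v$ exceeds

$$u_T=|x_T+s|,\qquad x_T=\frac{q}{2M_T},\qquad s=\frac{q}{2m}+\frac{\delta}{q}. \tag{1}$$

For mixed spin-independent (SI) and spin-dependent couplings the cross section is

$$\frac{d\sigma_T}{dq^2}=\frac{\theta(v-u_T)}{\pi v^2}\,g^\dagger W_T\,g,\qquad g=(c_p,c_n;\ a_p^\parallel,a_n^\parallel;\ a_p^\perp,a_n^\perp), \tag{2}$$

with $\theta(0)=0$. Here $c_{p,n}$ are the scalar couplings, and $a^{\parallel}$, $a^\perp$ couple to the nucleon spin along and across $\mathbf q$. The response matrix $W_T(q)$ is positive semidefinite, written $W_T\succeq0$, and consists of three $2\times2$ blocks. At $q=0$,

$$W^{\rm SI}=bb^{\rm T},\qquad W^\parallel=\tfrac12W^\perp=\frac{J+1}{3J}\,SS^{\rm T}, \tag{3}$$

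where $b=(Z,N)$ and $S=(\langle S_p\rangle,\langle S_n\rangle)$. Constant $c_p=c_n$ and $a^\parallel=a^\perp$ give the mixed coupling approach of [1, 2].

We let $g$ be any continuous function of $q$. It then includes mediator propagators and form factors of the particle. It also includes the pion pole and the normal-ordered two-body currents of [3], which at a common nuclear density only rescale the isovector spin couplings.

The other operators of the non-relativistic effective theory [4, 5] are included by lengthening $g$. Their amplitude has the form $\mathcal M_0+\mathbf v_\perp\cdot\boldsymbol{\mathcal M}_1$, with $\mathbf v_\perp\perp\mathbf q$ and $v_\perp^2=v^2-u_T^2$. Its spin-summed square is invariant under rotations about $\mathbf q$, so the cross term drops out. Thus $W_T$ is replaced by $W_T+(v^2-u_T^2)V_T$, with $V_T(q)\succeq0$. Both matrices are continuous in $q$ and independent of $m$, $\delta$ and $v$.

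By a *model* we mean a finite collection of species. Each has its own number density $n$, mass, splitting, couplings $g(q)$ and distribution $f$ of speeds $v\le v_{\max}$. The rate per nucleus is

$$r_T(q)\equiv\frac{dR_T}{dq^2}=\sum_{\rm species}\frac n\pi\int\frac{dv\,f(v)}{v}\,\theta(v-u_T)\;g^\dagger\!\left[W_T+(v^2-u_T^2)V_T\right]g . \tag{4}$$

As in other halo-independent work, all detectors are assumed to see the same time-averaged flux. An expected count in a window $Q=[q_1,q_2]$, $q_1>0$, is

$$\mathcal N[w]=\sum_T\int_Q dq^2\,w_T(q)\,r_T(q). \tag{5}$$

The piecewise continuous weights $w_T$ contain exposure, abundance, efficiency and resolution. We assume $q_2<2M_1v_{\max}$ and put $x_0=v_{\max}$, so that $x_0>x_1>\dots>x_K$.

## 2 Approaches with a fixed mass, halo or coupling

Bednyakov and Klapdor-Kleingrothaus [1] argued that the neglect of one type of coupling can create false discrepancies between experiments. They advocated the mixed approach of [2], and argued that the subdominant nuclear spin may be dropped when $|a_n/a_p|$ is of order one. For $m=70$ GeV and an isothermal halo, they estimated that a $^{73}$Ge detector would become decisive at about 0.1 events/kg/day in the range 15–50 keV.

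Later work removed assumptions in two directions.

The first concerns the couplings. Limits with both spin couplings [6] and with unequal scalar couplings [7] were extended to all interfering operators by matrix methods [8, 9]. These analyses use a given halo. Feldstein, Fitzpatrick and Katz [10] noted that an arbitrary form factor still allows experiments to be compared where their ranges of $q$ overlap.

The second concerns the halo. Fox, Liu and Weiner [11] eliminated it at fixed mass and couplings, and Ibarra and Rappelt [12] optimized it by linear programming. Anderson, Fox, Kahn and McCullough [13] also eliminated the mass, for elastic scattering with fixed couplings. They used the fact that, at equal $q$, a heavier nucleus has a lower threshold speed. We use the same fact.

The most general comparison known to us is that of Catena, Ibarra, Rappelt and Wild [14], who vary the halo and up to 64 couplings together. They treat one elastic species at a given mass, and scan numerically over halos with two streams. They name two important exceptions to their treatment: inelastic scattering, and mediators of mass comparable to $q$. Inelastic and momentum-dependent interactions are now widely discussed as explanations of the 248 keV event of LZ [15, 16].

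Below we cover both exceptions, all masses at once and any number of species. The scan is replaced by an explicit necessary and sufficient condition. Our class of models is larger than that of [14], so inside their class their limits can be tighter.

## 3 Mixed couplings at equal momentum transfer

### 3.1 The possible spectra

By (1), the mass and the splitting enter only through $s$, which is the same for all targets. We call a nucleus *active* if $v>u_T$. For $\delta\ge0$ we have $s>0$, and the active nuclei are those with $x_T<v-s$. They form a tail of the list:

$$\text{the active set is }\{k,\dots,K\}\iff x_k<v-s\le x_{k-1}. \tag{6}$$

**Theorem 1.** *Let $V_T=0$ and $\delta\ge0$. In every model*

$$r_T(q)={\rm Tr}\,[W_T(q)D_T(q)],\qquad 0\preceq D_1(q)\preceq\dots\preceq D_K(q). \tag{7}$$

*Conversely, every such chain that is continuous on $Q$ is produced exactly by a model with elastic species only.*

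*Proof.* Put

$$D_T=\sum_{\rm species}\frac n\pi\,gg^\dagger\int_{v>u_T}\frac{dv\,f(v)}{v}.$$

The threshold $u_T$ decreases with $T$, which gives (7).

For the converse let $\Delta_k=D_k-D_{k-1}$, with $D_0=0$, and give every species the speed $v_{\max}$. For any $k$ and any $q_0\in Q$, choose $m$ so that $x_k<v_{\max}-q/2m<x_{k-1}$ at $q=q_0$. These inequalities persist in a neighbourhood of $q_0$. Finitely many such neighbourhoods cover $Q$; let $\chi_\ell$ be a partition of unity subordinate to them.

For each $\ell$ and each column $h$ of the continuous matrix $\Delta_k^{1/2}$, introduce a species with the chosen mass and with $g=(\pi v_{\max}\chi_\ell/n)^{1/2}h$. By (6), these species together add $\Delta_k$ to $D_T$ for $T\ge k$, and nothing for $T<k$. Summing over $k$ gives the chain. ∎

On $Q$, any continuous coupling is a uniform limit of finite sums of propagators $1/(q^2+\mu^2)$. Indeed, the closure of their span contains their derivatives in $\mu^2$, hence all powers of one propagator, and the Stone–Weierstrass theorem applies. So the class is no larger than the closure of tree-level exchange.

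### 3.2 All inequalities between experiments

A model-independent statement such as $\mathcal N[w^0]\le\sum_i\lambda_i\mathcal N[w^i]$ says that $\mathcal N[w]\ge0$ for the signed weight $w=\sum_i\lambda_iw^i-w^0$. Define

$$G_k(v,s)=\sum_{T\ge k}w_T\left[W_T+\big(v^2-(x_T+s)^2\big)V_T\right]. \tag{8}$$

**Theorem 2.**

*(a) One has $\mathcal N[w]\ge0$ in every model with $\delta\ge0$ if and only if, for almost all $q\in Q$ and every $k$, the matrix $G_k(v,s)$ is positive semidefinite*

- *at the two points $(v,s)=(x_k,0)$ and $(x_{k-1},0)$, and*
- *on the segment $v=v_{\max}$, $\ v_{\max}-x_{k-1}\le s\le v_{\max}-x_k$.*

*For spin-scalar couplings, $V_T=0$, this reads*

$$\sum_{T\ge k}w_T(q)\,W_T(q)\succeq0,\qquad k=1,\dots,K. \tag{9}$$

*If the condition fails, a single elastic species with a single speed gives $\mathcal N[w]<0$.*

*(b) Let $V_T=0$, let $\delta$ have either sign, and let all speeds lie in $[v_0,v_{\max}]$ with $v_0>0$. Then $\mathcal N[w]\ge0$ in every model if and only if, for almost all $q\in Q$,*

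$$\sum_{T:\ x_T\in I}w_T(q)\,W_T(q)\succeq0 \tag{10}$$

*for every open interval $I$ with length between $2v_0$ and $2v_{\max}$.*

*Proof.* By (4), $\mathcal N[w]$ is an integral of $g^\dagger Gg$ against a positive measure. Here $G$ is the sum in (8), taken over the active nuclei.

(a) Suppose the condition holds. If no nucleus is active, then $G=0$. Otherwise (6) gives $G=G_k$ for some $k$, with $(v,s)$ in

$$\Omega_k=\{s\ge0,\quad v\le v_{\max},\quad x_k\le v-s\le x_{k-1}\}.$$

Use the coordinates $s$ and $y=v^2-s^2$. Since $v^2-(x_T+s)^2=y-2x_Ts-x_T^2$, the matrix $G_k$ is affine in $(s,y)$. The region $\Omega_k$ becomes

$$s\ge0,\qquad x_k^2+2x_ks\le y\le x_{k-1}^2+2x_{k-1}s,\qquad y\le v_{\max}^2-s^2 .$$

This is a compact convex set bounded by straight segments and one arc of a parabola. It is therefore the convex hull of its two corners at $s=0$ and of that arc. These are the points listed in the theorem. Hence $G_k\succeq0$ on $\Omega_k$, and $\mathcal N[w]\ge0$.

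Suppose instead that the condition fails on a set of positive measure. Then it fails at an interior point $q_0$ of $Q$ where $w$ is continuous. So $e^\dagger G_ke<0$ for some $k$, some vector $e$ and one of the listed points. By continuity, the same is true at an interior point $(v,s)$ of $\Omega_k$.

Take one species with this speed, $\delta=0$ and $m=q_0/2s$. For $q$ near $q_0$ the active set stays $\{k,\dots,K\}$, and the quadratic form stays negative. Choose $g=\varphi(q)e$ with $\varphi\not\equiv0$ supported in that neighbourhood. Then $\mathcal N[w]<0$.

(b) Nucleus $T$ is active exactly when $x_T\in(-s-v,-s+v)$. This proves sufficiency.

For necessity, choose $q_0$ as above, avoiding also the finitely many $q$ at which some $x_T-x_{T'}$ equals $2v_0$. Let $I$ violate (10). If $|I|>2v_0$, shrink it slightly. If $|I|=2v_0$, at most one of its endpoints is an $x_T$, and we shift it slightly away from that point. In either case $I$ keeps the same nuclei, and none lies on its boundary.

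Any real $s$ is obtained at $q_0$ by a choice of $\delta$. So $I$ is the active interval of some species with a single speed, and the last step of (a) applies. ∎

Part (b) shows what changes for exothermic scattering. An admissible interval can begin between $x_{k+1}$ and $x_k$, so heavier nuclei alone never limit the rate on nucleus $k$.

A lighter and a heavier nucleus together can do so. Let $a<k<b$ and $2v_0>x_a-x_b$. Then every admissible interval that contains $x_k$ also contains $x_a$ or $x_b$. Hence $W_k\preceq\lambda_aW_a$ and $W_k\preceq\lambda_bW_b$ imply $r_k\le\lambda_ar_a+\lambda_br_b$ for every splitting. For argon, germanium and xenon at $q\le82$ MeV, the kinematic condition holds with $v_0=120$ km/s.

### 3.3 The largest allowed signal

Let $L$ null results give $\mathcal N_i\equiv\mathcal N[w^i]\le U_i$, with $w^i\ge0$ and $U_i>0$. Let $\Phi(U)$ be the supremum of a further count $\mathcal N_0=\mathcal N[w^0]$, $w^0\ge0$, over all models that obey these limits. The models may be those of either part of Theorem 2.

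**Theorem 3.** *One has*

$$\Phi(U)=\min\Big\{\sum_i\lambda_iU_i\ :\ \lambda_i\ge0,\ \ \sum_i\lambda_iw^i-w^0\ \text{satisfies the condition of Theorem 2}\Big\}, \tag{11}$$

*and $\Phi=\infty$ if there is no such $\lambda$. The supremum over single species with a single speed is at least $\Phi/L$.*

*Proof.* Any admissible $\lambda$ gives $\mathcal N_0\le\lambda\cdot\mathcal N\le\lambda\cdot U$, so $\Phi$ does not exceed the minimum.

Now let $\Phi(U)$ be finite. Models can be merged and their densities rescaled. On the open positive orthant, $\Phi$ is therefore concave, non-decreasing and homogeneous of degree one, and hence finite everywhere. It has a supergradient $\lambda\ge0$ at $U$:

$$\Phi(U')\le\Phi(U)+\lambda\cdot(U'-U).$$

Taking $U'=tU$ with $t$ on both sides of 1 gives $\Phi(U)=\lambda\cdot U$. Hence $\Phi(U')\le\lambda\cdot U'$ for all $U'$. For any model and any $\eta>0$,

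$$\mathcal N_0\le\Phi(\mathcal N+\eta U)\le\lambda\cdot(\mathcal N+\eta U).$$

Let $\eta\to0$. The necessity part of Theorem 2 shows that $\lambda$ is admissible, which proves (11).

Finally, let $\Phi_1$ be the supremum over single species with a single speed, and assume it is finite. Rescaling the density shows that each such component obeys

$$\mathcal N_0\le\Phi_1\max_i\frac{\mathcal N_i}{U_i}\le\Phi_1\sum_i\frac{\mathcal N_i}{U_i}.$$

The outer inequality is linear, so it can be summed over the species and speeds of any model. This gives $\Phi\le L\Phi_1$. ∎

With one null result, the limit is thus already sharp for a single kind of particle.

**Corollary 4.** *Let $V_T=0$ and $\delta\ge0$, and let the signal be on one nuclide $k$. Then the condition in (11) is the single matrix inequality*

$$w^0_kW_k\preceq\sum_i\lambda_i\sum_{T\ge k}w^i_TW_T\qquad\text{for almost all }q\in Q. \tag{12}$$

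*Proof.* In (9), the tails that start above $k$ have only non-negative weights. Those that start below $k$ exceed the $k$-th tail by a positive semidefinite matrix. ∎

In this class, null results on lighter nuclei give no limit at all. For example, germanium data cannot exclude a signal on iodine, even a purely scalar one. Lighter nuclei become useful once the $q$ dependence is restricted. The next statement is a matrix version of the rescaling in [13].

**Proposition 5.** *Let $V_T=0$ and let all species be elastic, with $g(q)=\varphi(q)H(q)g_0$. Suppose that $|\varphi|>0$ is non-increasing and that the invertible matrix $H$ is common to all species. For $\kappa=M_T/M_k<1$ put $C=H(\kappa q)H(q)^{-1}$. Then*

$$r_T(\kappa q)\ge{\rm Tr}\,[\widetilde W_T(q)D_k(q)],\qquad\widetilde W_T(q)=C^\dagger W_T(\kappa q)\,C. \tag{13}$$

*Proof.* We have $u_T(\kappa q)=\kappa q/2m+q/2M_k\le u_k(q)$. Also $g(\kappa q)=[\varphi(\kappa q)/\varphi(q)]\,Cg(q)$, and the bracket has modulus at least one. Species by species, this gives $D_T(\kappa q)\succeq CD_k(q)C^\dagger$. Take the trace with $W_T(\kappa q)$. ∎

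This covers contact interactions and a single mediator of any mass. The matrix $H$ holds the hadronic corrections to the isovector spin couplings.

## 4 The case of high-spin $^{73}$Ge

We take the window of [1], $15\le E_R\le50$ keV, so that $Q=[45.1,\,82.4]$ MeV. On xenon it lies within 8–30 keV, and on iodine within 8.6–29 keV. For fluorine $\kappa=0.2605$, and $\kappa Q$ lies within 3.9–13.1 keV. Let $R_{\rm Ge}$, $R_{\rm Xe}$, $R_{\rm I}$ and $R_{\rm F}$ be the rates in these ranges per kilogram of $^{73}$Ge, natural xenon, iodine and fluorine.

### 4.1 Nuclear input

Let $W_{\rm Xe}$ be the abundance-weighted response of xenon. Let $W_P$ belong to a p-odd target: either $W_{\rm I}$, or $\widetilde W_{\rm F}$ of (13). We assume the following throughout $Q$.

- **(H1)** $W^{\rm SI}_{\rm Ge}\preceq16\,W^{\rm SI}_{\rm Xe}$.
- **(H2)** In each spin block, $W_{{\rm Ge},nn}\le16\,W_{{\rm Xe},nn}$ and $W_{{\rm Ge},nn}\le k_PW_{P,pp}$, with $k_{\rm I}=9$ and $k_{\rm F}=0.52$.
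- **(H3)** In each spin block, $W_{pp}\le\epsilon^2W_{nn}$ for Ge and Xe, and $W_{nn}\le\epsilon'^2W_{pp}$ for $P$, with $\epsilon=0.12$ and $\epsilon'=0.4$.

Nothing is assumed about the sign or size of the proton-neutron interference in the spin blocks.

We now check these conditions in a nuclear model of the kind used in [1]: the matrices (3), multiplied by form factors common to protons and neutrons. We use the form factors of Lewin and Smith [17] and the least favourable spins in Table 1.

**Table 1.** Extreme values over all calculations listed in Table III of [3].

| Nucleus | $J$ | Dominant spin, $\lvert\langle S\rangle\rvert$ | $\frac{J+1}{J}\langle S\rangle^2$ | Subdominant/dominant |
|---|---|---|---|---|
| $^{73}$Ge | 9/2 | $n$, $\le0.475$ | $\le0.276$ | $\le0.080$ |
| $^{129}$Xe | 1/2 | $n$, $\ge0.248$ | $\ge0.1845$ | $\le0.078$ |
| $^{131}$Xe | 3/2 | $n$, $\ge0.125$ | $\ge0.0260$ | $\le0.056$ |
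| $^{127}$I | 5/2 | $p$, $\ge0.264$ | $\ge0.0975$ | $\le0.25$ |
| $^{19}$F | 1/2 | $p$, $\ge0.475$ | $\ge0.676$ | $\le0.019$ |

*Scalar block.* The abundances of xenon with $A=124$, 126, 128, 129, 130, 131, 132, 134, 136 are 0.095, 0.089, 1.910, 26.401, 4.071, 21.232, 26.909, 10.436, 8.857 per cent. They give the mean $\bar N=77.388$ and the variance $\sigma_N^2=4.610$. At $q=0$ the xenon response is therefore $|54c_p+\bar Nc_n|^2+\sigma_N^2|c_n|^2$.

By the Cauchy–Schwarz inequality, the largest ratio of $|32c_p+41c_n|^2$ to this response is

$$\Big(\frac{32}{54}\Big)^2+\frac{(41-32\bar N/54)^2}{\sigma_N^2}=5.47 .$$

This is a maximal enhancement factor of the type found in [7].

The Helm radii of $^{73}$Ge and $^{136}$Xe are 4.77 and 5.91 fm. Below the first zero, the ratio of their form factors increases with $q$, as the product formula for Bessel functions shows. At $q_2=0.418$ fm$^{-1}$ its square is $(0.655/0.509)^2=1.66$. The other xenon isotopes have larger form factors. So (H1) holds with 9.1 in place of 16.

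*Spin blocks.* The form factor is $j_0(qA^{1/3}\,{\rm fm})$. By the same monotonicity, the squared ratio of Ge to either odd xenon isotope or to iodine is at most $(0.564/0.402)^2<2$. For natural xenon, Table 1 gives $0.264\cdot0.1845+0.212\cdot0.0260=0.0542$. The constants 16 and 9 in (H2) may thus be replaced by 10.2 and 5.7.

For fluorine at $\kappa q$, the squared form-factor ratio is at most $0.731/0.972$. Let $\tau$ be the hadronic isovector factor at $q$ divided by that at $\kappa q$. In a spin block,

$$C=\frac1{2\tau}\begin{pmatrix}1+\tau&\tau-1\\ \tau-1&1+\tau\end{pmatrix}.$$

The pion pole gives $0.75\le\tau\le1$. We allow $0.6\le\tau\le1.1$ to leave room for two-body currents. Then $C$ lowers the $pp$ entry by at most 10%, and raises the subdominant ratio to at most 0.28. Hence $k_{\rm F}$ may be replaced by 0.35.

In this nuclear model, every constant in (H1)–(H3) has a margin of at least 1.4.

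### 4.2 Limits on the rate

**Proposition 6.** *Assume (H1)–(H3) and spin-scalar couplings. In every model with $\delta\ge0$,*

$$\sqrt{R_{\rm Ge}}\le5.91\sqrt{R_{\rm Xe}}+1.00\sqrt{R_{\rm I}}. \tag{14}$$

*If also $|a_p^{\parallel,\perp}|\le2|a_n^{\parallel,\perp}|$ on $Q$ for every species, then*

$$R_{\rm Ge}\le77\,R_{\rm Xe}. \tag{15}$$

*In every model covered by Proposition 5, with no restriction on the coupling ratios,*

$$\sqrt{R_{\rm Ge}}\le5.91\sqrt{R_{\rm Xe}}+0.36\sqrt{R_{\rm F}}. \tag{16}$$

*Proof.* Fix $q$ and a spin block. Let $D$ be that block of $D_{\rm Ge}(q)$. Put $\alpha_n=\sqrt{D_{nn}}$, $\alpha_p=\sqrt{D_{pp}}$ and $t_X={\rm Tr}(W_XD)$. We may assume $W_{{\rm Ge},nn}>0$, since otherwise $t_{\rm Ge}=0$.

An off-diagonal entry of a positive semidefinite matrix is bounded by the geometric mean of the diagonal entries. With (H3) this gives

$$\sqrt{\frac{t_{\rm Ge}}{W_{{\rm Ge},nn}}}\le\alpha_n+\epsilon\alpha_p,\qquad 
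\xi\equiv\sqrt{\frac{t_{\rm Xe}}{W_{{\rm Xe},nn}}}\ge\alpha_n-\epsilon\alpha_p,\qquad 
\zeta\equiv\sqrt{\frac{t_P}{W_{P,pp}}}\ge\alpha_p-\epsilon'\alpha_n. \tag{17}$$

The last two inequalities imply

$$\alpha_n\le\frac{\xi+\epsilon\zeta}{1-\epsilon\epsilon'},\qquad\alpha_p\le\frac{\zeta+\epsilon'\xi}{1-\epsilon\epsilon'}.$$

Inserting these in the first and using (H2), we obtain

$$\sqrt{t_{\rm Ge}}\le\frac{1+\epsilon\epsilon'}{1-\epsilon\epsilon'}\sqrt{16\,t_{\rm Xe}}+\frac{2\epsilon}{1-\epsilon\epsilon'}\sqrt{k_Pt_P}
\le4.404\sqrt{t_{\rm Xe}}+0.2522\sqrt{k_Pt_P}. \tag{18}$$

By (H1), the scalar block also obeys (18). By Minkowski's inequality, (18) remains true when each $t_X$ is summed over the blocks and integrated over $q^2$.

Iodine and all xenon isotopes are heavier than $^{73}$Ge. By Theorem 1, the summed $t_{\rm Xe}$ and $t_{\rm I}$ therefore do not exceed the true rates per nucleus. Conversion to rates per kilogram brings the mass ratios 1.80 and 1.74, and (14) follows.

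For fluorine we use (13). The change of variable $q\to\kappa q$ gives a factor $\kappa^{-2}$, and the mass ratio gives $\kappa$. Since $0.2522\,(0.52/\kappa)^{1/2}<0.36$, we obtain (16).

Under the hypothesis of (15) we have $\alpha_p\le2\alpha_n$. Then (17) and (H2) give $t_{\rm Ge}\le16\,(1.24/0.76)^2\,t_{\rm Xe}$. The scalar block obeys the same bound, and the factor 1.80 gives (15). ∎

These inequalities quantify the neglect of the subdominant spin advocated in [1]. With $|a_p|\le2|a_n|$ it changes the amplitude by at most 24%. For an unrestricted ratio it must be controlled by a p-odd target, whose coefficient in (18) is of order $2\epsilon$.

We insert two counts, without background subtraction.

*Xenon.* XENON1T [18] tabulates 2 events in its nuclear-recoil reference region, for 0.9 t and 278.8 days. For its benchmark signal, this region contains 47% of the selected recoils in that mass. We assume that the total acceptance, including the detection efficiency, is at least 0.25 throughout 8–30 keV.

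*Fluorine.* PICO-60 [19] saw 3 events in $1404+1167$ kg day of C$_3$F$_8$, which is 80.8% fluorine by mass. The fitted nucleation efficiency for fluorine is at least 0.5 above 3.7 keV in both runs [20].

The 95% Poisson limits are 6.30 and 7.75 events. With a joint confidence of at least 90%, in events/kg/day,

$$R_{\rm Xe}\le1.01\times10^{-4},\qquad R_{\rm F}\le7.5\times10^{-3}.$$

Equation (16) then gives

$$R_{\rm Ge}\le8.3\times10^{-3}\ \text{events/kg/day}. \tag{19}$$

This holds for elastic scattering with any mass, any halo, any ratio of the scalar and spin couplings, and a mediator of any mass.

Equation (15) gives $R_{\rm Ge}\le7.8\times10^{-3}$ events/kg/day from xenon alone. That limit restricts the ratio of the effective spin couplings, but it allows any momentum dependence and any $\delta\ge0$.

Both limits are more than ten times below the sensitivity regarded as decisive in [1]. They are also stronger than the limit from a direct count in germanium. SuperCDMS [21] saw one candidate in 1690 kg day of natural germanium. Even with unit efficiency, this gives only $3.89/(1690\cdot0.078)\approx3\times10^{-2}$ events/day per kilogram of $^{73}$Ge at 90% confidence.

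## 5 Conclusion

The mixed coupling approach was proposed to separate real discrepancies between experiments from those created by assumptions. We have solved this problem exactly when the mass, halo, couplings, momentum dependence, splitting and number of species are all free. Theorem 1 describes the possible spin-scalar spectra for elastic and endothermic scattering. Theorem 2 lists all valid linear inequalities between counts, also for velocity-dependent operators with $\delta\ge0$ and for exothermic spin-scalar scattering. Theorem 3 shows that these inequalities give the largest signal compatible with a set of null results.

The theorems hold for any nuclear response matrices. The numbers for $^{73}$Ge depend on (H1)–(H3) and on the stated acceptances. We checked (H1)–(H3) in the standard form-factor model only, and did not evaluate the optimum (11) with full shell-model responses. We also give no number for the case in which the spin ratio and the momentum dependence are both unrestricted. By (14), that case needs only a limit on iodine recoils between 8.6 and 29 keV.
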